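\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ti}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{Well-Ordering of Volumes for Foliations with Hyperelliptic, Superelliptic and Trigonal Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

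\begin{document}

\begin{abstract}
Hacon and Langer asked whether the volumes of foliated surfaces of general type form a well-ordered set. We prove this, with no bound on the genus of the leaves, for foliations induced by fibrations whose general fiber is trigonal or is a Galois cover of a curve of bounded genus. This includes all hyperelliptic and superelliptic fibrations. Unlike in bounded genus, the set of volumes has accumulation points, and we show that they are rational.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Alexeev \cite{Ale94}, extended to all dimensions in \cite{HMX14}, the volumes of log canonical surfaces satisfy the descending chain condition. A foliation $\F$ on a projective surface also has a volume, namely that of its canonical divisor $K_\F$ on any model with reduced singularities, and $\F$ is of general type when this number is positive. Hacon and Langer asked in \cite[Question 4]{HL21} whether these positive volumes form a well-ordered set, and in particular whether they have a minimum. Cascini posed both questions in every dimension \cite[\S 3]{Cas21}.

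The problem is open even when $\F$ is induced by a fibration $f \colon X \to B$. In this case $\F$ is of general type exactly when $f$ is non-isotrivial of genus $g \geq 2$, and its volume is then the modular invariant $\kappa(f)$ \cite[Theorem 1.1]{LT24}. For fixed $g$, a positive lower bound follows from \cite{PS19}, explicit bounds are given in \cite{LiuTan}, and Han, Jiao, Li and Liu proved that the volumes form a discrete set \cite[Theorem 1.2]{HJLL24}. Fan \cite{Fan25} studies the question when both the foliations and their leaves are birationally bounded. For unbounded $g$, two sharp lower bounds were found recently: $1/6$ when $H^0(K_\F) \neq 0$ \cite{GHL26}, and $1/15$ when $f$ is hyperelliptic \cite{Hyp26}. These concern the second half of the question of Hacon and Langer.

In this paper we answer the first half, the well-ordering, for hyperelliptic fibrations and for a much larger class of fibrations of unbounded genus. We do not settle the question for arbitrary fibrations, and Remark \ref{rem:limits} explains where the argument stops.

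In bounded genus the volumes are discrete because their denominators are bounded. This fails in our setting: the hyperelliptic pencils $y^2 = (x^2-1)^{g+1} - t$ have volume $2 - \frac{4}{g+1}$. What has to be shown is that accumulation always happens from below, as it does here.

Our strategy is to descend $\F$, along a map of bounded degree, to a foliated surface $(Z,\G)$ in a bounded family. The leaves of $\G$ may still have unbounded degree, and its singular points may need arbitrarily many blow-ups to become reduced. Along a sequence of fibrations, however, the only points that we cannot afford to resolve have the form $ax\partial_x + by\partial_y$ with $a,b$ coprime and $ab \to \infty$. If we leave them alone, the volume takes only finitely many values. If we resolve them, it drops by at most a constant times $\sum 1/ab$. Thus every sequence of volumes has a subsequence that approaches a rational number from below. The plan of bounding a birational model and then comparing volumes on its blow-ups is that of \cite{Ale94,HMX14}, and the local term $1/ab$ already appears in the Chern numbers of \cite{LT24}.

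Section \ref{sec:models} collects what we need about stable reduction. Section \ref{sec:presentations} contains the comparison of volumes just described. In Section \ref{sec:existence} we construct $(Z,\G)$ from two ratios of log pluricanonical forms, by differentiating along the leaves. In Section \ref{sec:covers} we find such forms on curves of small genus with many marked points, and prove our main result.

\begin{theorem}[= Theorem \ref{thm:main}]
Fix $\gamma \geq 0$. Consider the foliations induced by non-isotrivial fibrations of genus $g \geq 2$ whose general fiber is either trigonal or a Galois cover of a curve of genus at most $\gamma$. Their volumes form a well-ordered set, and every accumulation point of this set is rational.
\end{theorem}

No bound is imposed on $g$ or on the degree of the Galois cover. The case $\gamma = 0$ already contains all curves $y^m = p(x)$. The theorem is deduced from the following criterion, in which $v(C',D)$ is the volume of a pointed curve over $\C(B)$ (Definition \ref{def:volume}) and a function has weight $m$ if it is a ratio of two log $m$-canonical forms on the stable model (Definition \ref{def:weight}).

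\begin{theorem}[See Corollary \ref{cor:criterion}]
Fix $d,m,V,\e > 0$. Consider the fibrations with $\kappa(f) \geq \e$ whose generic fiber is a cover of degree at most $d$ of a curve $C'$, \'etale outside a reduced divisor $D$, where $v(C',D) \leq V$ and $C'$ has two functions of weight at most $m$ that are algebraically independent over $\C$. Then the numbers $\kappa(f)$ form a well-ordered set.
\end{theorem}

We work over $\C$. A fibration is a morphism with connected fibers from a projective surface onto a smooth projective curve, considered up to birational equivalence. On normal surfaces we use Mumford's intersection theory and the Zariski decomposition of \cite{Sak84}. The Zariski decomposition of a big divisor commutes with pullback by generically finite surjective morphisms.

\section{Pointed Curves and Toroidal Models}\label{sec:models}

Let $k = \C(B)$, let $C$ be a smooth projective geometrically connected curve over $k$, and let $D \subseteq C$ be a reduced divisor of degree $n$ with $\deg \omega_C(D) > 0$. After a base change $B' \to B$ of some degree $\nu$, the pair $(C,D)$ extends to a stable pointed curve $Y \to B'$ with sections $S_1,\ldots,S_n$. Write
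\[\omega = \omega_{Y/B'}, \qquad L = \omega + S_1 + \cdots + S_n.\]
We use the following standard facts, for which see \cite[Chapters X, XIII and XIV]{ACG11}. The divisor $L$ is nef, $L \cdot S_i = 0$ and $S_i^2 \leq 0$. If $Y \to Y'$ forgets some of the sections and stabilizes, then log pluricanonical forms on $Y'$ pull back to log pluricanonical forms on $Y$.

\begin{definition}\label{def:volume}
We set
\[v(C,D) = \frac{L^2}{\nu}, \qquad \psi_i = -\frac{S_i^2}{\nu}, \qquad \psi = \sum_i \psi_i.\]
If $e$ is a node of a fiber, at which $Y$ has the equation $xy = t^\theta$, we set $\delta_e = \theta/\nu$, and we let $\delta = \sum_e \delta_e$. When $C$ is the generic fiber of a fibration $f$ of genus at least $2$, we define $\kappa(f) = v(C,0)$.
\end{definition}

The numbers $v = v(C,D)$, $\psi$ and $\delta$ do not depend on $B'$, and a finite extension of $k$ multiplies them by its degree. Note that $v = \omega^2/\nu + \psi$. By \cite[Theorem 1.2]{HJLL24}, in bounded genus $\kappa(f)$ takes finitely many values in any bounded interval.

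\begin{lemma}\label{lem:psi}\
\begin{enumerate}
\item Suppose that $C$ has genus $0$ and $n \geq 4$. Let $n_e$ be the number of marked points on one side of the node $e$. Then
\[v = \psi - \delta, \qquad (n-1)\psi = \sum_e n_e(n-n_e)\delta_e, \qquad \psi \leq \frac{2(n-2)}{n-3}\,v.\]
\item Suppose that $C$ has positive genus. Let $\omega_0$ be the pullback to $Y$ of the relative dualizing sheaf of the semistable model obtained by contracting all rational tails. Then
\[\psi \leq 2v, \qquad \nu v \geq \omega_0^2 + \sum_i \omega_0 \cdot S_i.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal resolution of $Y$ is a ruled surface blown up $\nu\delta$ times, so $\omega^2 = -\nu\delta$. This gives the first identity. The second is the usual relation on $\overline{M}_{0,n}$, see \cite[\S 4]{CH88}. Since $2 \leq n_e \leq n-2$, it implies $\delta \leq \frac{n-1}{2(n-2)}\psi$, and the inequality follows.

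(2) Let $e$ run over the nodes that cut off a connected subcurve $T_e$ of genus $0$, and let $n_e \geq 2$ be the number of marked points on $T_e$. We have $\omega = \omega_0 + \sum \nu\delta_e T_e$, where $T_e^2 = -1/(\nu\delta_e)$ and the $T_e$ are orthogonal to each other and to $\omega_0$. Therefore
\[\nu\psi = \sum_i \omega_0 \cdot S_i + \nu\sum_e n_e\delta_e, \qquad \nu v = \omega_0^2 + \sum_i \omega_0 \cdot S_i + \nu\sum_e (n_e-1)\delta_e.\]
Both claims follow because $\omega_0$ is nef.
\end{proof}

Now let $C$ be the generic fiber of a fibration $f$ of genus at least $2$, and let $K = k(C)$. On any normal projective surface with function field $K$, we write $\F$ for the foliation by the fibers of $f$. A curve on such a surface is \textit{vertical} if $f$ is constant along it, which happens exactly when it is $\F$-invariant. Otherwise it is \textit{horizontal}.

We regard a cyclic quotient singularity, possibly smooth, as a germ of toric surface, and call its two boundary curves the \textit{axes}.

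\begin{definition}
Let $X$ be a normal projective surface with function field $K$ on which $f$ is a morphism, and let $E \subseteq X$ be a reduced horizontal divisor. The pair $(X,E)$ is \textit{toroidal} if every point of $X$ is analytically a cyclic quotient singularity in which $E$ and the reduced fiber are unions of axes.
\end{definition}

The next lemma is a form of the well-known relation between stable reduction and twisted models of fibered surfaces, compare \cite{AV00}.

\begin{lemma}\label{lem:toroidal}
If $(X,E)$ is toroidal and $\kappa(f) > 0$, then $\vol(K_\F + E) = v(C,E|_C)$ and the negative part of $K_\F + E$ is vertical.
\end{lemma}

\begin{proof}
Choose $B' \to B$ such that $E|_C$ splits into rational points, and such that every ramification index over a point of $B$ is divisible by all the multiplicities of the fiber over that point. Let $q \colon X' \to X$ be the normalized base change. The fibers of $X' \to B'$ are then reduced.

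Locally on $X$, a parameter of $B$ is a unit times a monomial. Hence $X'$ is again locally toric, and its fibers are reduced Cartier divisors supported on the axes. If the sum of the two axes is Cartier, the germ is of the form $xy = t^\theta$. If one axis is Cartier, the germ is smooth and the other axis is transverse to it. So $X' \to B'$ is a nodal curve, and $E' = q^*E$ consists of disjoint sections through its smooth locus.

We have $q^*K_\F = \omega_{X'/B'}$. Indeed, $q$ is \'etale at the general point of a horizontal curve, and at the general point of a vertical curve both sides are generated by the differential of a coordinate along the leaves. If $p \colon X' \to Y$ is the stabilization of $(X',E')$, it follows that
\[q^*(K_\F + E) = p^*L + N',\]
where $N'$ is effective and $p$-exceptional, hence vertical. As $L$ is nef, this is the Zariski decomposition of $q^*(K_\F + E)$. Its positive part is big, because $v(C,E|_C) \geq \kappa(f)$ by Lemma \ref{lem:psi}(2). Both claims follow.
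\end{proof}

\section{Presentations of Bounded Complexity}\label{sec:presentations}

Our reference for foliations on surfaces is \cite{Bru15}. A singular point of a foliation $\G$ on a smooth surface is \textit{elementary} if the linear part of a local generator is not nilpotent. Suppose that $\G$ has a rational first integral. Then at an elementary point $z$ there are analytic coordinates in which $\G$ is generated by
\[ax\partial_x + by\partial_y, \qquad a,b \text{ coprime non-zero integers}.\]
This follows from the Poincar\'e--Dulac theorem and \cite{MM80}, see \cite[Chapter 1]{Bru15}. If $ab < 0$, we call $z$ a \textit{saddle}, and the only invariant curves through it are $x = 0$ and $y = 0$. If $ab > 0$, we call $z$ \textit{dicritical of index} $w(z) = ab$.

A dicritical point is resolved by at most $w(z)$ blow-ups, following the Euclidean algorithm for $(a,b)$. Let $\tau$ be their composition and $\ti\G$ the new foliation. The last exceptional curve $E_z$ is everywhere transverse to $\ti\G$, the other exceptional curves are invariant, and the new singular points are saddles. Moreover,
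\[\tau^*K_\G = K_{\ti\G} + E_z.\]
The curve $E_z$ is the exceptional divisor of the blow-up with weights $(|a|,|b|)$. Its pullback from that weighted blow-up is an effective $\tau$-exceptional $\Q$-divisor $T_z \geq E_z$ with $T_z^2 = -1/w(z)$.

\begin{definition}\label{def:presentation}
Let $f$ be a fibration of genus at least $2$ with function field $K$, and let $c$ be a positive integer. A \textit{presentation of $f$ of complexity at most $c$} is a tuple $(Z,\G,\Theta,H)$ such that:
\begin{enumerate}
\item $Z$ is a smooth projective surface with $\C(Z) \subseteq K$ and $[K:\C(Z)] \leq c$, and $\G$ is a foliation on $Z$ that pulls back to $\F$;
\item $\G$ has at most $c$ singular points, all of them elementary;
\item $\Theta \subseteq Z$ is a smooth curve, possibly empty or disconnected, which avoids the singular points of $\G$ and is everywhere transverse to $\G$;
\item every non-invariant curve of $Z$ over which $K$ ramifies is contained in $\Theta$;
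\item $H$ is very ample, and $H^2$, $K_\G \cdot H$ and $\Theta \cdot H$ are at most $c$.
\end{enumerate}
\end{definition}

Note that $\G$ has a rational first integral: take a non-constant coefficient of the minimal polynomial over $\C(Z)$ of an element of $k \setminus \C$. No bound is placed on the indices of the dicritical points, nor on the invariant curves over which $K$ ramifies.

\begin{theorem}\label{thm:convergence}
Let $f_1,f_2,\ldots$ be fibrations with presentations of complexity at most $c$, and suppose that $\kappa(f_j) \geq \e > 0$ for all $j$. Then, after passing to a subsequence, there is $v_\infty \in \Q$ such that $\kappa(f_j) \leq v_\infty$ for all $j$ and $\kappa(f_j) \to v_\infty$.
\end{theorem}

To prepare for the proof, fix a presentation of complexity at most $c$ of a fibration $f$ with $\kappa(f) > 0$. Let $\pi \colon X \to Z$ be the normalization of $Z$ in $K$. The map $X \dashrightarrow B$ need not be a morphism over the dicritical points. By the ramification formula for foliations \cite[Chapter 2]{Bru15}, the canonical divisor of $\F$ on $X$ is
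\[M = \pi^*K_\G + R,\]
where $R$ is the part of the ramification divisor of $\pi$ that lies over $\Theta$.

\begin{lemma}\label{lem:local}
Let $z \in Z$ be a point which is not dicritical. Then every point of $\pi^{-1}(z)$ is a cyclic quotient singularity of order at most $c$, whose axes contain $\pi^{-1}(\Theta)$ and all vertical curves through the point. If $\G$ is regular at $z$, exactly one axis is vertical.
\end{lemma}

\begin{proof}
If $z$ is a saddle, take the coordinates $x,y$ above. If $z$ is regular, take coordinates in which $y = 0$ is the leaf through $z$ and $x = 0$ is transverse to $\G$ and contains $\Theta$. In both cases $\pi$ is \'etale near $z$ outside $xy = 0$. A connected normal cover of degree $d \leq c$ with this property is the toric germ given by the positive quadrant and a sublattice of index $d$ in $\Z^2$. Its order is at most $d$, and its axes are the preimages of $x = 0$ and $y = 0$.
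\end{proof}

\begin{proposition}\label{prop:sandwich}
Let $M = P + N$ be the Zariski decomposition. Then $N$ is vertical and $\pi(N)$ contains no dicritical point. Moreover,
\[\vol(M) - c\sum_z \frac{1}{w(z)} \leq \kappa(f) \leq \vol(M),\]
where $z$ runs over the dicritical points.
\end{proposition}

\begin{proof}
Let $\ti Z \to Z$ resolve all the dicritical points, let $\ti X$ be the normalization of $\ti Z$ in $K$, and let $\sigma \colon \ti X \to X$ be the induced morphism. Let $E \subseteq \ti X$ be the reduced preimage of $\sum E_z$. The ramification formula and the equality $\tau^*K_\G = K_{\ti\G} + \sum E_z$ give
\[\sigma^*M = K_\F + E\]
on $\ti X$. Only finitely many invariant curves pass through any point of $\ti Z$, so the first integral of $\ti\G$ is a morphism, and hence so is $\ti X \to B$. Lemma \ref{lem:local}, applied to $\ti Z$ and the transverse curve $\Theta + \sum E_z$, shows that $(\ti X,0)$ and $(\ti X,E)$ are toroidal. By Lemma \ref{lem:toroidal},
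\[\kappa(f) = \vol(\sigma^*M - E) \leq \vol(M).\]
In particular $M$ is big. By the same lemma, the negative part $\sigma^*N$ of $K_\F + E$ is vertical.

Suppose that $N$ passes through a point $x$ over a dicritical point $z$. Then the support of $\sigma^*N$ contains all of $\sigma^{-1}(x)$. A neighborhood of $x$ is finite and surjective over a neighborhood of $z$, so some component of $\sigma^{-1}(x)$ dominates $E_z$. This component is horizontal, which is a contradiction.

For the lower bound, let $T$ be the pullback of $\sum T_z$ to $\ti X$. It is $\sigma$-exceptional, and it satisfies $T \geq E$ and $T^2 \geq -c\sum 1/w(z)$. The divisor $\sigma^*P - T$ has positive intersection with the nef divisor $\sigma^*P$, so by Riemann--Roch its volume is at least its square. Since $\sigma^*P - T \leq \sigma^*M - E$, we obtain
\[\kappa(f) \geq (\sigma^*P - T)^2 = \vol(M) + T^2. \qedhere\]
\end{proof}

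The singularities of $X$ over the dicritical points are out of our control. Because $N$ avoids them, they have no effect on the denominator of $\vol(M)$.

\begin{proposition}\label{prop:finite}
If $\kappa(f) \geq \e > 0$, then $\vol(M)$ belongs to a finite set of rational numbers depending only on $c$ and $\e$.
\end{proposition}

\begin{proof}
We write $H$ also for $\pi^*H$. As $R \leq \pi^*\Theta$, we have $P \cdot H \leq M \cdot H \leq 2c^2$. By Proposition \ref{prop:sandwich} and the Hodge index theorem,
\[\e \leq P^2 \leq 4c^4.\]
It therefore suffices to bound the denominator of $P^2$.

Let $\Gamma$ be a component of $N$ and let $\Gamma_0 = \pi(\Gamma)$. By Proposition \ref{prop:sandwich}, the curve $\Gamma_0$ is invariant and contains no dicritical point. Write $\pi_*\Gamma = r\Gamma_0$ and $\pi^*\Gamma_0 = s\Gamma + \Gamma'$, where $\Gamma$ is not a component of $\Gamma'$. The projection formula gives
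\begin{equation}\label{eq:projection}
s\,\Gamma^2 = r\,\Gamma_0^2 - \Gamma \cdot \Gamma'.
\end{equation}
By Lemma \ref{lem:local}, $\Gamma$ can meet $\Gamma'$ only over saddles. There are at most $c^2$ such points. At each of them the two axes have local intersection number at most $1$, and the coefficients of $\Gamma'$ are at most $c$. Hence $0 \leq \Gamma \cdot \Gamma' \leq c^3$.

First we bound the number of components of $N$. If $\Gamma_0$ contained no saddle, then $\Gamma \cdot \Gamma' = 0$, and $\Gamma_0^2 = 0$ by the Camacho--Sad formula. By \eqref{eq:projection} this would contradict $\Gamma^2 < 0$. So $\Gamma_0$ is one of the at most $2c$ invariant curves through saddles, and $N$ has at most $2c^2$ components.

Next we bound $\Gamma^2$. Smooth surfaces of degree at most $c$ form a bounded family, so there is $c_1$ depending only on $c$ such that $(c_1-2)H - K_Z$ is ample. By adjunction, $-\Gamma_0^2 \leq K_Z \cdot \Gamma_0 + 2 \leq c_1 H \cdot \Gamma_0$. Together with \eqref{eq:projection} this yields
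\begin{equation}\label{eq:linear}
-\Gamma^2 \leq c_1 H \cdot \Gamma + c^3.
\end{equation}
On the other hand, $\Gamma$ and $H' = H - \frac{H \cdot P}{P^2}P$ both lie in $P^\perp$, where the intersection form is negative definite. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:quadratic}
(H \cdot \Gamma)^2 = (H' \cdot \Gamma)^2 \leq \left(\frac{(H \cdot P)^2}{P^2} - H^2\right)(-\Gamma^2) \leq \frac{4c^4}{\e}(-\Gamma^2).
\end{equation}
Comparing \eqref{eq:linear} with \eqref{eq:quadratic}, we see that $H \cdot \Gamma$ and $-\Gamma^2$ are bounded in terms of $c$ and $\e$.

Let $A$ be the intersection matrix of the components of $N$. It is negative definite with bounded diagonal, so all its entries are bounded. The supports of $N$ and $R$ lie away from the dicritical points, so $c!\,\Gamma$ and $c!\,M$ are Cartier by Lemma \ref{lem:local}. There are thus finitely many possibilities for $A$. Also, $M^2$ and the entries of the vector $\mu = (M \cdot \Gamma)_\Gamma$ lie in $\frac{1}{c!}\Z$. It follows that
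\[P^2 = M^2 - N^2 = M^2 - \mu^{t}A^{-1}\mu\]
has bounded denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
After passing to a subsequence, every presentation has the same number of dicritical points $z_{j,1},\ldots,z_{j,\ell}$, and for each $i$ the sequence $w(z_{j,i})$ is either constant or tends to infinity.

Resolve the points of constant index, and add their curves $E_z$ to $\Theta$. This takes a bounded number of blow-ups. At each of them, replace $H$ by twice its pullback minus the exceptional curve, which is again very ample. We obtain presentations of complexity at most some $c'$, independent of $j$, in which the indices of all the dicritical points tend to infinity.

Let $M_j$ be the divisors attached to these new presentations. By Proposition \ref{prop:finite}, we may assume that $\vol(M_j)$ is a constant $v_\infty \in \Q$. Proposition \ref{prop:sandwich} now gives $\kappa(f_j) \leq v_\infty$ and $\kappa(f_j) \to v_\infty$.
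\end{proof}

\section{Existence of Presentations}\label{sec:existence}

In this section $(C',D)$ is a pointed curve over $k$ as in Section \ref{sec:models}, with stable model $Y \to B'$, log canonical divisor $L$ and volume $v = v(C',D)$. We write $K' = k(C')$. Algebraic independence always means independence over $\C$.

\begin{definition}\label{def:weight}
A function $\varphi \in K'$ has \textit{weight} $m$ if, for some choice of $B'$, it is the ratio of two sections of $mL$ on $Y$.
\end{definition}

If $p$ is a closed point of $C'$, then $k(p)$ is the function field of a complex curve. We let $\deg_p \varphi$ be the degree of $\varphi(p)$ as a function on this curve, with $\deg_p \varphi = 0$ if $\varphi(p) \in \C \cup \{\infty\}$.

\begin{lemma}\label{lem:weights}
Let $\varphi,\varphi' \in K'$ have weights $m,m'$.
\begin{enumerate}
\item If $\varphi$ and $\varphi'$ are algebraically independent, then $[K':\C(\varphi,\varphi')] \leq mm'v$. In particular $v \geq 1/(mm')$.
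\item If $\varphi \notin k$ and $\partial$ is the $k$-derivation of $K'$ with $\partial\varphi = 1$, then $\partial\varphi'$ has weight $2m + 2m' + 1$.
\item If $\varphi \notin k$ and $\mathcal{R}$ is the set of closed points that lie in $D$ or at which $\varphi \colon C' \to \P^1_k$ ramifies, then
\[\sum_{p \in \mathcal{R}} \deg_p \varphi' \leq (2m+1)m'v.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth model over $Y$ on which $\varphi$ and $\varphi'$ are morphisms to $\P^1$, and let $\Phi$ and $\Phi'$ be the pullbacks of $\O(1)$. These classes are nef, and $mL - \Phi$ and $m'L - \Phi'$ are effective. Since $L$ is nef, $\Phi \cdot \Phi' \leq mm'L^2$. As $[\C(Y):K'] = \nu$, this proves (1).

Write $\varphi = s_1/s_0$ and $\varphi' = s_1'/s_0'$. The relative Wronskian $W = s_0\,ds_1 - s_1\,ds_0$ is a section of $2mL + \omega$, and hence a section of $(2m+1)L$ that vanishes along the $S_i$. It is non-zero when $\varphi \notin k$. Defining $W'$ in the same way, we have
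\[\partial\varphi' = \frac{s_0^2\,W'}{(s_0')^2\,W},\]
which proves (2).

Finally, $W$ vanishes at all points of the generic fiber of $Y$ that lie over $\mathcal{R}$. Since $\Phi'$ is nef,
\[\nu\sum_{p \in \mathcal{R}} \deg_p \varphi' \leq \Phi' \cdot (2m+1)L \leq (2m+1)m'L^2. \qedhere\]
\end{proof}

\begin{theorem}\label{thm:existence}
Let $f$ be a fibration of genus at least $2$ whose generic fiber admits a finite map $C \to C'$ of degree at most $d$, \'etale outside $D$. Suppose that $v(C',D) \leq V$, and that $K'$ contains two algebraically independent functions of weight at most $m$. Then $f$ has a presentation whose complexity is bounded in terms of $d$, $m$ and $V$.
\end{theorem}

\begin{proof}
Let $\varphi_1,\varphi_2$ be the two functions. They cannot both lie in $k$, so assume $\varphi_1 \notin k$. Let $\partial$ be the $k$-derivation of $K$ with $\partial\varphi_1 = 1$. It generates $\F$ generically. Define
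\[\varphi_{j+1} = \partial\varphi_j \quad (j \geq 2), \qquad K_j = \C(\varphi_1,\ldots,\varphi_j) \subseteq K'.\]
If $K_j = K_{j+1}$, then $K_j$ is stable under $\partial$ and the chain of fields is constant from then on. Since $[K':K_2] \leq m^2V$ by Lemma \ref{lem:weights}(1), the field $K_r$ is stable under $\partial$ for $r = 3 + \lfloor \log_2(m^2V) \rfloor$. Note that $[K:K_r] \leq dm^2V$.

Let $\Sigma \subseteq (\P^1)^r$ be the surface with function field $K_r$ defined by $\varphi_1,\ldots,\varphi_r$. The derivation $\partial$ defines a foliation $\G$ on $\Sigma$ that pulls back to $\F$. In the coordinates $x_i$ of $(\P^1)^r$, it is given by the restriction of the fixed form
\[dx_2 - x_3\,dx_1.\]
Let $\mathcal{R}$ be the set of Lemma \ref{lem:weights}(3) for $\varphi_1$, and let $\Gamma \subseteq \Sigma$ be the union of those centers of points of $\mathcal{R}$ that are curves. By Lemma \ref{lem:weights}(2) the weights of $\varphi_1,\ldots,\varphi_r$ are bounded. By parts (1) and (3), the degrees of $\Sigma$ and $\Gamma$ are therefore bounded.

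Let $Z \to \Sigma$ be a birational morphism from a smooth projective surface. Let $\Theta \subseteq Z$ be the union of the non-invariant curves that map into $\Gamma$ or to a point. We claim that $\Theta$ satisfies condition (4) of Definition \ref{def:presentation}. Indeed, a valuation of $K$ lying over a non-invariant curve is trivial on $k$, so it is a closed point of $C$. Let $p$ be its image in $C'$. If $p \in \mathcal{R}$, the curve lies in $\Theta$. If $p \notin \mathcal{R}$, the valuation is unramified over $k(\varphi_1)$. The field $k_0 = k \cap K_r$ contains a first integral of $\G$, so $k/k_0$ is finite and $\P^1_k \to \P^1_{k_0}$ is \'etale. Hence the valuation is unramified over $k_0(\varphi_1)$, and a fortiori over $K_r$. This proves the claim.

It remains to choose $Z$ in a bounded way so that conditions (2) and (3) hold. First consider a single pair $(\Sigma,\Gamma)$, without assuming that its foliation has a first integral. By resolution of singularities and Seidenberg's theorem \cite[Chapter 1]{Bru15}, we may choose $Z$ so that $\G$ has reduced singularities. These are elementary. Further blow-ups keep the singularities reduced and create only invariant exceptional curves.

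The integer $(K_\G + \Theta) \cdot \Theta$ is the total tangency of $\Theta$ with $\G$ \cite[Chapter 2]{Bru15}. It is non-negative, and it vanishes exactly when (3) holds. Blowing up a point where $\Theta$ has multiplicity $\mu$ lowers it by $\mu^2$ if the point is singular for $\G$, and by $\mu^2 - \mu$ if it is regular. If $\Theta$ is smooth and tangent to $\G$ at a regular point, then its strict transform passes through the new singular point. So, as long as (3) fails, we can lower the tangency with at most two blow-ups. Thus (2) and (3) can be achieved.

Finally, the pairs $(\Sigma,\Gamma)$ of bounded degree are parametrized by a scheme of finite type. Let $U$ be an irreducible component of the Zariski closure of the set of pairs that come from our fibrations. Over the geometric generic point of $U$, the surface $\Sigma$ is integral and dominates the first two factors of $(\P^1)^r$, because these are constructible conditions. Apply the previous construction to the foliation $dx_2 - x_3\,dx_1 = 0$ on this surface, and choose a very ample divisor $H$ on the result.

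All of this spreads out over a finite \'etale cover of a dense open subset of $U$. After shrinking, each fiber $Z_u \to \Sigma_u$ is a resolution, the generator of $\G$ has isolated zeros on $Z_u$, and $\Theta_u$ is the union of the non-invariant curves that map into $\Gamma_u$ or to a point. The locus where the linear part at a zero is nilpotent is closed and misses the generic fiber, and so is the locus where (3) fails. By properness, we may assume that both are empty. The number of singular points and the intersection numbers in (5) are bounded in this family. Noetherian induction on the complement of the open set finishes the proof.
\end{proof}

\begin{remark}
Being reduced is not an open condition on a singular point. An irrational ratio of eigenvalues on the generic fiber can specialize to infinitely many positive rational numbers. This is how dicritical points of unbounded index arise.
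\end{remark}

Combining Theorems \ref{thm:convergence} and \ref{thm:existence} gives our criterion.

\begin{corollary}\label{cor:criterion}
Let $f_1,f_2,\ldots$ satisfy the hypotheses of Theorem \ref{thm:existence} for fixed $d,m,V$, and suppose that $\kappa(f_j) \geq \e > 0$. Then, along a subsequence, $\kappa(f_j)$ converges to a rational number $v_\infty$ and $\kappa(f_j) \leq v_\infty$. In particular, the sequence $\kappa(f_j)$ is not strictly decreasing.
\end{corollary}

\section{Covers of Curves of Bounded Genus}\label{sec:covers}

\begin{theorem}\label{thm:main}
Fix $\gamma \geq 0$. Let $\mathcal{V}_\gamma$ be the set of volumes $\kappa(f)$, where $f$ is a non-isotrivial fibration of genus $g \geq 2$ whose general fiber is either trigonal or a Galois cover of a curve of genus at most $\gamma$. Then $\mathcal{V}_\gamma$ is well ordered, and all its accumulation points are rational.
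\end{theorem}

To apply Corollary \ref{cor:criterion} we need two things: an upper bound for $v(C',D)$ in terms of $\kappa(f)$, and functions on $C'$ whose weights do not depend on the number of branch points. We keep the notation of Section \ref{sec:existence}, now with $D$ the branch divisor of a cover $C \to C'$.

After a base change, this cover extends to an admissible cover $\rho \colon \mathcal{C} \to Y$ \cite{HM82,ACV03}. This means that $\mathcal{C} \to B'$ is a nodal curve, and that $\rho$ is given at each node by $(x,y) \mapsto (x^a,y^a)$ for some $a$. Elsewhere $\rho$ ramifies only along disjoint sections over the $S_i$. In particular, $\omega_{\mathcal{C}/B'}$ is the sum of $\rho^*\omega$ and the horizontal ramification divisor.

\begin{lemma}\label{lem:galois}
Suppose that $C \to C'$ is geometrically Galois of degree $d$, with ramification index $m_i \geq 2$ over the $i$-th branch point. Then
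\[\kappa(f) = d\left(v - \sum_i \frac{\psi_i}{m_i^2}\right) \geq \frac{5}{36}\,dv.\]
\end{lemma}

\begin{proof}
We have $\omega_{\mathcal{C}/B'} = \rho^*(L - \sum S_i/m_i)$. This divisor has non-negative degree on every component of every fiber, because a rational component of $Y$ with only one node carries at least two marked points. So $\mathcal{C}$ is semistable and $\nu\kappa(f) = \omega_{\mathcal{C}/B'}^2$. The equality follows from $L \cdot S_i = 0$.

The expression in parentheses is at least $v - \psi/4$. By Lemma \ref{lem:psi}, this is at least $v/2$ if $C'$ has positive genus, and at least $v/4$ if $C'$ has genus $0$ and $n \geq 5$. In genus $0$ with $n = 3$ all terms vanish. With $n = 4$, each $\psi_i$ equals $v$, since all these classes have degree $1$ on $\overline{M}_{0,4}$. As $g \geq 2$, some $m_i$ is at least $3$, and so $1 - \sum 1/m_i^2 \geq 1 - \frac{3}{4} - \frac{1}{9} = \frac{5}{36}$.
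\end{proof}

\begin{lemma}\label{lem:trigonal}
Suppose that $C \to C'$ has degree $3$, that $C'$ has genus $0$, and that $g \geq 15$. Then $\kappa(f) \geq v/24$.
\end{lemma}

\begin{proof}
Over $S_i$ there is a single ramification section $Q_i$, of index $m_i \in \{2,3\}$, and $Q_i^2 = S_i^2/m_i$. Squaring $\omega_{\mathcal{C}/B'} = \rho^*\omega + \sum (m_i-1)Q_i$, we find
\[\frac{1}{\nu}\,\omega_{\mathcal{C}/B'}^2 = -3\delta + \sum_i \left(m_i - \frac{1}{m_i}\right)\psi_i \geq \frac{3}{2}\psi - 3\delta.\]
Over a node $xy = t^\theta$ of $Y$ there is a node $xy = t^{\theta/a}$ of $\mathcal{C}$ with $a \leq 3$. Let $\nu\lambda$ be the degree of the Hodge bundle of $\mathcal{C} \to B'$. Noether's formula gives
\[12\lambda \geq \frac{3}{2}\psi - 3\delta + \frac{1}{3}\delta = \frac{8}{3}v - \frac{7}{6}\psi.\]
By Riemann--Hurwitz $n \geq g + 2 \geq 17$, so $\psi \leq \frac{15}{7}v$ by Lemma \ref{lem:psi}. Hence $12\lambda \geq v/6$. We conclude by the slope inequality $\kappa(f) \geq (4 - 4/g)\lambda \geq 3\lambda$ of \cite{CH88,Xia87}.
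\end{proof}

We turn to the functions. In genus $0$ they come from classical covariants of the binary form that defines $D$. The form $u_2$ below is essentially its Hessian.

\begin{lemma}\label{lem:rational}
If $C'$ has genus $0$ and $(C',D)$ is not isotrivial, then $K'$ contains two algebraically independent functions of weights $6$ and $4$.
\end{lemma}

\begin{proof}
On a stable pointed curve of genus $0$, a section of the log canonical sheaf is determined by its residues at the marked points, and these can be any numbers with sum zero. So there is a unique $\eta_i \in H^0(Y,L)$ with residue $1 - \frac{1}{n}$ along $S_i$ and $-\frac{1}{n}$ along the other sections. The forms
\[u_j = \frac{1}{n}\sum_{i=1}^n \eta_i^{\,j} \in H^0(Y,jL)\]
are symmetric in the marked points, hence defined over $k$. We have $u_1 = 0$, while $u_2 \neq 0$ because its leading coefficient along $S_i$ is $(n-1)/n^2$. We claim that $u_3^2/u_2^3$ and $u_4/u_2^2$ are algebraically independent.

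Choose a coordinate $x$ on the generic fiber of $Y$ in which the marked points $x_1,\ldots,x_n$ are finite. Then $\eta_i = z_i\,dx$ and $u_j = U_j\,dx^j$, where
\[z_i = \frac{1}{x-x_i} - \mu, \qquad \mu = \frac{1}{n}\sum_i \frac{1}{x-x_i}, \qquad U_j = \frac{1}{n}\sum_i z_i^{\,j}.\]
Differentiating in $x$ gives $\mu' = -\mu^2 - U_2$ and $z_i' = U_2 - z_i^2 - 2\mu z_i$. Therefore
\[U_j' = j(U_2U_{j-1} - U_{j+1}) - 2j\mu U_j.\]
In an algebraic closure of $K'$, set $y_j = U_j/U_2^{j/2}$ and $\partial = U_2^{-1/2}\,d/dx$. The terms in $\mu$ cancel, and we obtain
\begin{equation}\label{eq:moments}
\partial y_j = j(y_{j-1} - y_{j+1} + y_3y_j), \qquad y_1 = 0, \quad y_2 = 1.
\end{equation}

Suppose that $y_3$ and $y_4$ are algebraically dependent, and let $\Lambda$ be the algebraic closure of $\C(y_3)$. Then $y_4 \in \Lambda$. This is clear if $y_3 \notin \C$, and if $y_3 \in \C$ it follows from \eqref{eq:moments} with $j = 3$. The same equation now shows that $\partial y_3 \in \Lambda$, so $\Lambda$ is stable under $\partial$. By \eqref{eq:moments} and induction, $\Lambda$ contains every $y_j$. By Newton's identities it contains every $z_i/U_2^{1/2}$. In particular it contains
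\[\frac{z_1-z_2}{z_1-z_3} = \frac{(x_1-x_2)(x-x_3)}{(x_1-x_3)(x-x_2)},\]
which is transcendental over $k$. It also contains the cross ratios of the $z_i$, which equal those of the $x_i$. One of these is a non-constant function on $B'$, because $(C',D)$ is not isotrivial. So $\Lambda$ has transcendence degree $2$ over $\C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:constant}
Suppose that $C'$ is isotrivial of genus $h \geq 1$, and that $(C',D)$ is not isotrivial. Then, after an extension of $k$ of degree bounded in terms of $h$, the field $K'$ contains two algebraically independent functions of weight at most $m = (h+1)(h+2)/2$.
\end{lemma}

\begin{proof}
Let $C_0$ be the complex curve to which $C'$ is geometrically isomorphic. For a suitable $B'$, forgetting all sections except $S_i$ contracts $Y$ to $C_0 \times B'$, and sends $S_i$ to the graph of a map $x_i \colon B' \to C_0$. A relative $j$-differential on $C_0 \times B'$, regular except for a pole of order at most $j$ along this graph, therefore gives a section of $jL$.

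Suppose first that $h = 1$. After an extension of degree at most $6$, the Jacobian of $C'$ is constant. Let $dx$ be an invariant differential and $\wp$ the Weierstrass function of $C_0$. The functions
\[\varphi = \sum_i \wp(x-x_i), \qquad \varphi' = \sum_i \wp'(x-x_i)\]
are defined over $k$. Since $dx$, $\varphi\,dx^2$ and $\varphi'\,dx^3$ are sections of $L$, $2L$ and $3L$, they have weights $2$ and $3$.

Assume that $Q(\varphi,\varphi') = 0$ for an irreducible complex polynomial $Q$. On each general fiber, $\varphi$ is then a non-constant solution of the same autonomous differential equation. Choose $a \in \C$ such that $Q(a,\cdot)$ is non-zero and has simple roots. Such a solution is determined up to translation by its derivative at a point where it takes the value $a$. So there are finitely many solutions up to translation. Their sets of poles are the fibers of $D$, and hence $(C',D)$ is isotrivial, a contradiction.

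Now suppose that $h \geq 2$. After an extension of degree at most $84(h-1)$, we have $C' = C_0 \times_\C k$. Let $\Delta \subseteq C_0 \times C_0$ be the diagonal and $p$ the first projection. There is an exact sequence
\[0 \to \O \to p_*\O((h+1)\Delta) \to \mathcal{P} \to H^1(C_0,\O) \otimes \O,\]
where $\mathcal{P}$ is a bundle of rank $h+1$ with graded pieces $\omega_{C_0}^{-1},\ldots,\omega_{C_0}^{-h-1}$. The last map is surjective away from the Weierstrass points. Its maximal minors thus give a non-zero map from $\det\mathcal{P} = \omega_{C_0}^{-m}$ to its kernel. Since $H^1(\omega_{C_0}^m) = 0$, this map lifts to $p_*\O((h+1)\Delta)$.

In other words, there is an $m$-differential $\beta(x,y)$ in the variable $x$ which is regular off $\Delta$ and has a pole along $\Delta$, of order at most $h + 1 \leq m$. The form $s = \sum_i \beta(x,x_i)$ is then a section of $mL$ defined over $k$. Some $x_i$ is non-constant, and $s$ has a pole along its graph. Let $\alpha,\alpha'$ be linearly independent holomorphic $1$-forms on $C_0$. Then $s/\alpha^m$ does not belong to $\C(C_0)$, which is algebraically closed in $K'$. Hence $\alpha'/\alpha$ and $s/\alpha^m$ are algebraically independent, and their weights are $1$ and $m$.
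\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_1,f_2,\ldots$ be fibrations as in the statement, with $\kappa(f_j)$ bounded above. It suffices to find a subsequence along which $\kappa(f_j)$ converges to a rational number $v_\infty$ with $\kappa(f_j) \leq v_\infty$. If the genus is bounded along a subsequence, then $\kappa(f_j)$ takes finitely many values on it and we are done. So assume that the genus tends to infinity.

Passing to a subsequence, either all the general fibers are trigonal or all are Galois covers. In the first case, the trigonal pencil is unique for $g \geq 5$, and it gives a map $C \to C'$ over $k$ onto a curve of genus $0$. In the second case, let $C'$ be the quotient of $C$ by its full automorphism group scheme. Its genus $h$ is at most $\gamma$, and we may take $h$ independent of $j$. Let $d$ be the degree and $D$ the branch divisor of $C \to C'$. The pair $(C',D)$ is not isotrivial, because a pointed curve has finitely many covers of degree $d$ branched only at the marked points. By Lemmas \ref{lem:galois} and \ref{lem:trigonal}, for large $j$ we have in both cases
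\begin{equation}\label{eq:comparison}
\kappa(f_j) \geq \frac{1}{72}\,d\,v(C',D).
\end{equation}

We claim that $C'$ is isotrivial for large $j$. Suppose that it is not, so that $h \geq 1$. If $h = 1$, then $n \geq 1$, and $\omega_0 \cdot S_i/\nu \geq 1/12$ because the modular function of $C'$ is non-constant on $B$. If $h \geq 2$, then $\omega_0^2/\nu$ has a positive lower bound depending only on $h$. The Hodge index theorem, applied to $(2h-2)S_i - \omega_0$ on the minimal regular model, gives
\[\omega_0 \cdot S_i \geq \frac{\omega_0^2}{4h(h-1)}.\]
In either case, Lemma \ref{lem:psi}(2) shows that $v(C',D) \geq c_h(n+1)$ for some $c_h > 0$. By \eqref{eq:comparison}, both $d$ and $n$ are bounded, and hence so is $g$. This proves the claim.

We may now apply Lemma \ref{lem:rational} or Lemma \ref{lem:constant}. The base change in the latter has bounded degree, which we may take independent of $j$. It multiplies every $\kappa(f_j)$ by the same integer, so we may assume it has been made. Then $K'$ contains two algebraically independent functions of weight at most some $m$ independent of $j$, and $v(C',D) \geq 1/m^2$ by Lemma \ref{lem:weights}(1). By \eqref{eq:comparison}, the numbers $d$ and $v(C',D)$ are bounded above, and $\kappa(f_j) \geq 1/(72m^2)$. Corollary \ref{cor:criterion} provides the required subsequence.
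\end{proof}

\begin{example}
The set $\mathcal{V}_0$ is not discrete. For $g \geq 2$, consider the hyperelliptic fibration
\[y^2 = (x^2-1)^{g+1} - t\]
over the $t$-line. Its $n = 2g+2$ branch points degenerate over two values of $t$. At $t = (-1)^{g+1}$ two of them collide, which contributes $1/2$ to $\delta$ with $n_e = 2$. At $t = 0$ they form two clusters of $g+1$ points, each of radius comparable to $|t|^{1/(g+1)}$, which contributes $2/(g+1)$ with $n_e = g+1$. By Lemmas \ref{lem:psi} and \ref{lem:galois},
\[\psi = 2, \qquad v = \frac{3}{2} - \frac{2}{g+1}, \qquad \kappa(f) = 2\left(v - \frac{\psi}{4}\right) = 2 - \frac{4}{g+1}.\]

For odd $g$, the admissible cover has two nodes over each node of $Y$. The boundary invariant of $f$ is then $2\delta = 1 + \frac{4}{g+1}$. This number is the second Chern number $c_2(\F)$ of \cite{LT24}, and it decreases strictly. So Theorem \ref{thm:main} has no analogue for $c_2(\F)$.
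\end{example}

\begin{remark}\label{rem:limits}
The proof does not extend as it stands to all fibrations of bounded gonality. For a non-Galois cover of degree at least $4$, two branch points whose monodromies are disjoint transpositions can collide while the covering curve stays smooth. Such a collision increases $v(C',D)$ without contributing positively to the estimate of Lemma \ref{lem:trigonal}. We do not know whether $v(C',D)$ can be bounded in terms of $\kappa(f)$ and the gonality, for a suitable choice of pencil.
\end{remark}

\end{document}
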